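\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cantor}{\{0,1\}^{\NN}}
\newcommand{\pizu}{\Pi^0_1}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PA}{\operatorname{PA}}
\newcommand{\tT}{\widetilde{T}}

\begin{document}
\title{Turing degrees and recursive homeomorphism types of subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare subshifts with arbitrary closed subsets of $\cantor$ in two ways.
First, we determine which sets of Turing degrees are the set of degrees of a
subshift. They are the sets of degrees of the closed sets $P$ that have either a
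computable member, or a member of each degree which is PA over a limit of finite
jumps along $P$. This answers a question left open by Pavlov and Vanier and
refutes a conjecture of Jeandel and Vanier. Second, we prove that every free
action of $\ZZ^d$ on a closed subset of $\cantor$, minimal or not, is orbit
equivalent to a subshift, and computably so when the action is effective. Hence a
$\pizu$ class is recursively homeomorphic to a strongly aperiodic effective
subshift exactly when it carries a free computable action. Such a class is always
recursively homeomorphic to a two-dimensional sofic shift, but not always to an
SFT without periodic points.
\end{abstract}

Hanf \cite{Hanf} and Myers \cite{Myers} discovered that finitely many local rules
can force all tilings of the plane to be non-computable. Simpson \cite{Simpson}
later showed that every nonempty $\pizu$ class has the Medvedev degree of a
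two-dimensional subshift of finite type (SFT). At that level of precision,
invariance under the shift costs nothing.

Jeandel and Vanier \cite{JV} looked at a finer invariant, the set of all Turing
degrees of points, now called the \emph{spectrum}. They realized by an SFT the
spectrum of any $\pizu$ class with a computable member. They also found the first
obstruction: the spectrum of a subshift with no computable point contains a cone.
They conjectured that such a spectrum is always upward closed. Since then, spectra
have been studied for minimal subshifts by Hochman/Vanier \cite{HV} and McCarthy
\cite{McCarthy}, and for quasiperiodic SFTs by Durand/Romashchenko \cite{DR}.
Pavlov/Vanier \cite{PV} realized large families of spectra under constraints on
pattern complexity, and noted that it was still unknown \emph{which sets of
degrees are spectra of subshifts}.

Our first result answers this question (Theorem~\ref{thm:spectra}). To a closed
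set $P$ we attach a set $P^\sharp$, a closed version of the set of jumps of its
members. The spectra of subshifts are exactly the spectra of the closed sets $P$
that have either a computable member, or a member of every degree PA over a member
of $P^\sharp$. For the spectrum of a $\pizu$ class the condition becomes simply
that it contain $\mathbf 0$ or all degrees PA over $\mathbf 0'$
(Corollary~\ref{cor:low}). For $\mathbf a>\mathbf 0$, the smallest spectrum
containing $\mathbf a$ but not $\mathbf 0$ consists of $\mathbf a$ and the degrees
PA over $\mathbf a'$ (Corollary~\ref{cor:conj}), so the conjecture fails.

The finest comparison made in \cite{JV} is recursive homeomorphism. The space of an
effective subshift carries a computable action, and this action is expansive. Our
second result is that, for free actions, expansiveness is no restriction on the
space, nor even on its partition into orbits: \emph{every free action of $\ZZ^d$ on
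a closed subset of $\cantor$ is orbit equivalent to a $\ZZ^d$-subshift}, and the
construction is effective (Theorem~\ref{thm:oe}). For minimal actions of $\ZZ$, the
freedom available inside an orbit equivalence class was explored by
Boyle/Handelman \cite{BH} and Sugisaki \cite{Sugisaki}, who found subshifts in
these classes. Giordano/Matui/Putnam/Skau \cite{GMPS} showed that minimal actions
of $\ZZ^d$ are orbit equivalent to actions of $\ZZ$. These results do not cover the
classes of interest here, since a minimal effective system has computable points.

Theorem~\ref{thm:oe} characterizes the $\pizu$ classes that are recursively
homeomorphic to strongly aperiodic effective subshifts (Corollary~\ref{cor:homeo}).
We do not obtain such a characterization for SFTs. We do show that it would have to
be different (Theorem~\ref{thm:sft}).

Section~\ref{S:defs} fixes the notation. Section~\ref{S:pa} finds degrees that a
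subshift without periodic points must contain, and section~\ref{S:spectra} shows
that no others are forced. Section~\ref{S:rearr} describes how to rearrange the
orbits of a free action. This construction is applied to $\pizu$ classes in
section~\ref{S:homeo}.

\section{Preliminaries}\label{S:defs}

\subsection{Subshifts and actions}

Let $\Sigma$ be a finite alphabet and $\Lambda_n=\{-n,\dots,n\}^d$. The group
$\ZZ^d$ acts on $\Sigma^{\ZZ^d}$ by $(\sigma^vx)(u)=x(u+v)$. A \emph{subshift} is a
nonempty closed invariant set. It is \emph{effective} if it can be defined by a
computably enumerable set of forbidden patterns, and an \emph{SFT} if finitely many
suffice. A \emph{sofic shift} is the image of an SFT under a letter-to-letter map.

A point is \emph{periodic} if its orbit is finite; it is then computable. A
subshift is \emph{strongly aperiodic} if the shift acts freely on it. For $d=1$
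this just means that it has no periodic point. An SFT containing a point with $d-1$
independent periods has a periodic point, because its points with these periods
form a one-dimensional SFT.

We call $x$ \emph{recurrent} if for each $n$ there is $v$ such that
$\sigma^vx\neq x$ while $\sigma^vx$ and $x$ agree on $\Lambda_n$. Every subshift
contains a minimal one. An infinite minimal subshift has no isolated point and all
its orbits are dense, so all its points are recurrent.

Actions are always by homeomorphisms. Two actions are \emph{orbit equivalent} if
some homeomorphism maps the orbits of the first onto the orbits of the second.

\subsection{Computability background}

Closed subsets of $\cantor$ are assumed nonempty. The \emph{spectrum} $\Sp(P)$ is
the set of Turing degrees of the members of $P$. We write $\Phi_e$ for the $e$-th
oracle machine and $x'$ for the jump of $x$. A \emph{$\pizu(y)$ class} is the
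complement of the union of a set of cylinders that is computably enumerable in $y$.

A degree is \emph{PA over $y$} if it computes a member of each nonempty $\pizu(y)$
class. Equivalently, it computes $y$ and some $g\in\cantor$ with
$g(e)\neq\Phi_e^y(e)$ for all $e$; see Jockusch/Soare \cite{JS}. These degrees form
an upward closed set $\PA(y)$, which depends only on the degree of $y$ and does not
contain it.

A \emph{recursive homeomorphism} is a computable bijection with computable inverse.
An action on a $\pizu$ class is \emph{computable} if each group element acts by a
computable map. By compactness, a computable map on a $\pizu$ class has a
computable modulus of continuity and a $\pizu$ image. If it is injective, its
inverse is computable.

\subsection{Subshifts and closed sets}

We regard subshifts as closed subsets of $\cantor$ through a fixed computable
coding. The effective subshifts are then those that are $\pizu$ classes.

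For a binary string $s$ of length $n$, let $s'$ be the string of length $n$ such
that $s'(e)=1$ if and only if $\Phi_e^s(e)$ halts within $n$ steps without querying
beyond $s$. A sequence of strings \emph{converges} to $y\in\cantor$ if the lengths
tend to infinity and each bit is eventually that of $y$.

\begin{definition}[closed jump]
For a closed set $P$, let $P^\sharp$ be the set of limits of sequences $(s_k')$,
where each $s_k$ is a prefix of a member of $P$.
\end{definition}

Thus $P^\sharp$ contains $p'$ for each $p\in P$, and $\{p\}^\sharp=\{p'\}$. In
general $P^\sharp$ has other members, since a machine may halt later and later on
oracles tending to $p$ without halting on $p$.

\section{Subshifts without periodic points and PA degrees}\label{S:pa}

The first lemma is proved in \cite{JV} for points of minimal subshifts; see also
\cite{HV}. As in \cite{JV}, we store a bit in the relative order of two occurrences
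of a pattern. The variant below needs only recurrence and works in any dimension.

\begin{lemma}\label{lem:cone}
If $x$ is recurrent, its orbit closure has a point of every degree
$\mathbf a\geq\deg_T x$.
\end{lemma}
\begin{proof}
For each $r$, order the patterns on $\Lambda_r$ lexicographically. Let $w$ be a
pattern on $\Lambda_n$, and let $z$ be a configuration with $z|_{\Lambda_n}=w$. A
vector $v\in\Lambda_r$ is an \emph{$r$-partner} of $z$ if
\[
(\sigma^vz)|_{\Lambda_n}=w\quad\text{and}\quad
(\sigma^vz)|_{\Lambda_r}\neq z|_{\Lambda_r}.
\]
Let $r(z)$ be the least $r$ for which $z$ has an $r$-partner, if there is one.
Necessarily $r(z)>n$. With $r=r(z)$, put $\beta(z)=1$ if some $r$-partner $v$
satisfies $(\sigma^vz)|_{\Lambda_r}>z|_{\Lambda_r}$, and $\beta(z)=0$ otherwise.
Both $r(z)$ and $\beta(z)$ are determined by $n$ and $z|_{\Lambda_{2r}}$.

Suppose that $w$ occurs in $x$, and consider the shifts of $x$ that equal $w$ on
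$\Lambda_n$. We claim that $\beta$ takes both values on them. By recurrence, at
least two of them are distinct, so $r(z)$ is defined for some of them. Let $r$ be
its least value and $O$ the set of those shifts with $r(z)=r$. If $v$ is an
$r$-partner of $z\in O$, then $-v$ is an $r$-partner of $\sigma^vz$, so
$\sigma^vz\in O$. Choose $z\in O$ with $z|_{\Lambda_r}$ largest. Then $\beta(z)=0$,
and $\beta(\sigma^vz)=1$ for any $r$-partner $v$ of $z$. This proves the claim.

Let $\alpha\in\cantor$ have degree $\mathbf a$. Start from $w_0=x|_{\Lambda_0}$.
Given $w_k$, search for a shift $z$ of $x$ that extends $w_k$ and has
$\beta(z)=\alpha(k)$ with respect to $w_k$. Put $w_{k+1}=z|_{\Lambda_{2r(z)}}$. The
limit of the $w_k$ lies in the orbit closure of $x$ and is computable from
$\alpha$. From the limit one recovers $w_0$, then $\alpha(0)$ and $w_1$, and so on.
Its degree is therefore $\mathbf a$.
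\end{proof}

The next argument is due to Day \cite{Day}, who used it to obtain recurrent points
from weak K\H{o}nig's lemma.

\begin{lemma}\label{lem:day}
Let $Y$ be a subshift without periodic points which is a $\pizu(y)$ class. Then $Y$
contains a nonempty $\pizu(y)$ class of recurrent points.
\end{lemma}
\begin{proof}
Call a clopen set $U$ \emph{unavoidable} if every orbit of $Y$ meets it. By
compactness this means that finitely many shifts of $U$ cover $Y$, a property that
is computably enumerable in $y$. We compute from $y$ a decreasing sequence of
unavoidable sets, starting with $U_0=\Sigma^{\ZZ^d}$.

Given $U_n$, let $V$ be the set of $z\in U_n$ such that some $\sigma^vz\neq z$
agrees with $z$ on $\Lambda_n$. This set is effectively open. The closure of any
orbit of $Y$ contains a minimal subshift. This subshift is infinite and meets
$U_n$, so it meets $V$. As $V$ is open, the orbit itself meets $V$. By compactness,
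some finite union of the cylinders enumerated into $V$ is unavoidable. We search
for one and call it $U_{n+1}$.

The class $Y\cap\bigcap_nU_n$ is nonempty by compactness, and its points are
recurrent.
\end{proof}

\begin{theorem}\label{thm:necessary}
If $X$ is a subshift without periodic points, then $\PA(y)\subseteq\Sp(X)$ for
every $y\in X^\sharp$.
\end{theorem}
\begin{proof}
Write $y=\lim s_k'$, where $s_k$ is a prefix of $x_k\in X$. Passing to a
subsequence, we may assume that $x_k\to x\in X$. For each pattern $w$, let $e(w)$
be an index of the machine that searches its oracle for an occurrence of $w$ and
halts when it finds one. Let $Y$ be the set of configurations all of whose patterns
$w$ satisfy $y(e(w))=1$. It is a shift-invariant $\pizu(y)$ class.

If $y(e(w))=1$, then $w$ occurs in $x_k$ for large $k$. Hence $Y\subseteq X$. If
$w$ occurs in $x$, the search halts on $s_k$ within $|s_k|$ steps for large $k$, so
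$y(e(w))=1$. Hence $x\in Y$.

By Lemma~\ref{lem:day}, any $\mathbf a\in\PA(y)$ computes a recurrent point of $Y$.
By Lemma~\ref{lem:cone}, $Y$ has a point of degree $\mathbf a$.
\end{proof}

\section{Closed sets and spectra of subshifts}\label{S:spectra}

To realize a spectrum, we must turn each member $p$ of a closed set into an
aperiodic configuration of the same degree, while controlling the limits of its
shifts. We use the usual Toeplitz layout, with information of rank $m$ at the
positions of $2$-adic valuation $m$. The information written there is only an
approximation, and it improves with the distance to the origin. The configuration
thus stays computable from $p$, while its limit points see the final values. That
accumulation points of computable sequences correspond to the degrees PA over the
jump is known from Brattka/Gherardi/Marcone \cite{BGM}.

\begin{lemma}\label{lem:background}
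Let $P$ be closed and let $c$ be a computable map on binary strings with
$|c(s)|\geq|s|$. Let $Q$ be the set of limits of sequences $(c(s_k))$, where the
$s_k$ are prefixes of members of $P$ with $|s_k|\to\infty$. There is a
one-dimensional subshift $X$ without periodic points such that
\begin{itemize}
\item $\Sp(P)\subseteq\Sp(X)$;
\item every point of $X$ has its degree in $\Sp(P)$ or computes a member of $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\nu$ be the $2$-adic valuation. For $i\neq0$ let
$t(i)=\lfloor\log_2|i|\rfloor+1$, so that $t(i)>\nu(i)$. Write $p|n$ for the prefix
of $p$ of length $n$. For $p\in P$, define $z_p(0)=(0,0,0)$ and, for $i\neq 0$,
\[
z_p(i)=\bigl(\nu(i)\bmod 2,\ \ p(\nu(i)),\ \ c(p|t(i))(\nu(i))\bigr).
\]
Clearly $z_p\equiv_Tp$. Let $X$ be the closure of the union of the orbits of the
$z_p$.

Let $z=\lim\sigma^{i_k}z_{p_k}$ be a point of $X$. We pass freely to subsequences.
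We may assume that $p_k\to p\in P$ and that $i_k$ converges to a $2$-adic integer
$\alpha$. The first component of $z(j)$ is then $\nu(\alpha+j)\bmod2$ whenever
$\alpha+j\neq0$. If $q$ were a period of $z$, choose $j$ with
$\nu(\alpha+j)=\nu(q)+1$. Then $\nu(\alpha+j+q)=\nu(q)$, a contradiction. So $X$
has no periodic point.

If $(i_k)$ is bounded, then $z$ is a shift of $z_p$ and has the degree of $p$.
Assume now that $|i_k|\to\infty$. The gaps between the places where $t$ changes
tend to infinity. Along a subsequence, the offset from $i_k$ to the nearest such
place is constant or tends to infinity in absolute value. In both cases there is
$j_0$ such that, for each $j\geq j_0$,
\[
t(i_k+j)=t(i_k+j_0)\quad\text{for all large }k.
\]
We may also assume that $c(p_k|t(i_k+j_0))$ converges to some $\gamma\in Q$. For
$j\geq j_0$ with $\alpha+j\neq0$, the third component of $z(j)$ is then
$\gamma(\nu(\alpha+j))$.

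It remains to compute $\gamma$ from $z$. Let $C_m=\{j:\nu(\alpha+j)\geq m\}$. This
is a residue class modulo $2^m$, and $C_0=\ZZ$. Given $C_m$, search for $j\in C_m$
such that the first component of $z(j)$ differs from $m\bmod2$. Such a $j$ exists,
and it must lie in $C_{m+1}$. This identifies $C_{m+1}$. Now $\gamma(m)$ is the
third component of $z(j)$ for any $j\geq j_0$ in $C_m\setminus C_{m+1}$.
\end{proof}

\begin{theorem}\label{thm:spectra}
Let $d\geq1$. A set $\mathcal S$ of Turing degrees is the spectrum of a
$d$-dimensional subshift if and only if $\mathcal S=\Sp(P)$ for some closed set $P$
such that
\[
\mathbf 0\in\mathcal S\qquad\text{or}\qquad
\PA(y)\subseteq\mathcal S\ \text{ for every }y\in P^\sharp .
\]
In the second case the subshift can be chosen without periodic points.
\end{theorem}
\begin{proof}
If $\mathcal S=\Sp(X)$ for a subshift $X$, take $P=X$. Either $X$ has a periodic
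point, and then $\mathbf 0\in\mathcal S$, or Theorem~\ref{thm:necessary} applies.

For the converse it is enough to treat $d=1$, since repeating a sequence along the
other directions changes neither its degree nor its periodicity.

The case $\mathbf 0\in\mathcal S$ is known \cite{PV}. Write $1+p(n)$ at position
$2^n$ for each $n$, and $0$ elsewhere. Taking the closure of these orbits adds only
sequences with at most one nonzero letter, and these are computable.

In the second case, define for each string $s$ a string $g_s$ of length $|s|$. Put
$g_s(e)=1$ if $\Phi_e^{s'}(e)$ halts with output $0$ within $|s|$ steps, and
$g_s(e)=0$ otherwise. Apply Lemma~\ref{lem:background} to the map
\[
c_0(s)=s'\oplus g_s ,
\]
where $\oplus$ interleaves the two strings. A member of $Q$ has the form
$y\oplus g$ with $y\in P^\sharp$. Any halting computation $\Phi_e^y(e)$ eventually
appears in the approximations, so $g(e)\neq\Phi_e^y(e)$ for all $e$. Thus every
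degree computing a member of $Q$ is PA over a member of $P^\sharp$, and so belongs
to $\mathcal S$. The subshift of the lemma has spectrum exactly $\mathcal S$.
\end{proof}

In many cases the condition can be stated in terms of $\mathcal S$ alone.

\begin{corollary}\label{cor:low}
Let $\mathcal S$ be the spectrum of a closed set. Suppose that a degree $\mathbf a$
lies below all members of $\mathcal S$, and that some member of $\mathcal S$ has
jump $\mathbf a'$. Then $\mathcal S$ is the spectrum of a subshift if and only if
it contains $\mathbf 0$ or $\PA(\mathbf a')$.

In particular, the spectrum of a $\pizu$ class is the spectrum of a subshift if and
only if it contains $\mathbf 0$ or $\PA(\mathbf 0')$.
\end{corollary}
\begin{proof}
Necessity follows from Theorem~\ref{thm:necessary}, since $x'\in X^\sharp$ for all
$x\in X$.

For sufficiency we may assume that $\PA(\mathbf a')\subseteq\mathcal S=\Sp(P)$. Let
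$\alpha$ have degree $\mathbf a$. The closed set $\{\alpha\oplus p:p\in P\}$ also
has spectrum $\mathcal S$. Apply Lemma~\ref{lem:background} to it, where $c(s)$ is
$c_0$ applied to the bits of $s$ in even positions. Then every member of $Q$ has a
degree in $\PA(\mathbf a')$.

The last statement is the case $\mathbf a=\mathbf 0$, by the low basis theorem
\cite{JS}.
\end{proof}

\begin{corollary}\label{cor:conj}
For every degree $\mathbf a>\mathbf 0$, the set
$\{\mathbf a\}\cup\PA(\mathbf a')$ is the spectrum of a subshift. It is contained
in the spectrum of every subshift that has a point of degree $\mathbf a$ and no
computable point.
\end{corollary}
\begin{proof}
The second statement follows from Theorem~\ref{thm:necessary}. For the first, apply
Lemma~\ref{lem:background} to $c_0$ and $P=\{p\}$, where $p$ has degree
$\mathbf a$. The resulting spectrum contains $\mathbf a$ and is contained in
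$\{\mathbf a\}\cup\PA(\mathbf a')$. By the second statement, equality holds.
\end{proof}

This spectrum contains $\mathbf a$ but neither $\mathbf 0$ nor $\mathbf a'$. The
conjecture of \cite{JV}, which is stated for arbitrary subshifts, is therefore
false. The subshifts of Corollary~\ref{cor:conj} are not effective.

\section{Rearranging the orbits of a free action}\label{S:rearr}

In this section $T$ is a free action of $\ZZ^d$ on a closed set
$P\subseteq\cantor$. We speak of the \emph{effective case} when $P$ is a $\pizu$
class and $T$ is computable.

We will give each point one of three letters, and then change the order in which
the points of each orbit are laid out. In the new order, the letters around a point
will spell out all of its bits. The change is made by permuting larger and larger
tiles, and two difficulties arise.

The first is that a tile holds too much information to write down. Sorting its
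subtiles reduces this information to little more than a list of counts. The second
is that a tile must also store one symbol for the tile containing it. This symbol
may depend on arbitrarily high levels, so it cannot be allowed to affect any
letter. We store it in the relative position of three interchangeable subtiles.

\subsection{Tiles}

Let $E=\{\pm e_1,\dots,\pm e_d\}$. As the action is free, each orbit is a copy of
$\ZZ^d$, which we equip with the Euclidean distance. A \emph{tile} is a finite
subset $t$ of an orbit with a distinguished \emph{root} $c\in t$. Its \emph{shape}
is $\{u:T^uc\in t\}$. An \emph{exit} of $t$ is a pair $(y,e)\in t\times E$ with
$T^ey\notin t$. The \emph{boundary} $\partial t$ is the set of points $y$ that occur
in exits. A tile is determined by its root and its exits.

Choose integers $0=m_0<m_1<\cdots$ such that, for $x\in P$ and $e\in E$, the first
$m_{n+1}$ bits of $x$ determine the first $m_n$ bits of $T^ex$. We call $x|m_n$ the
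\emph{$n$-colour} of $x$.

We also choose radii $1=R_0<R_1<\cdots$, with $R_n$ large enough in terms of $d$,
$R_{n-1}$ and $m_n$. All the lower bounds required below are computable from these
three numbers. In the effective case, both sequences can thus be taken computable.

\begin{lemma}\label{lem:tiles}
There are partitions of $P$ into \emph{$n$-tiles}, for $n\geq0$, with the following
properties.
\begin{enumerate}
\item The $0$-tiles are singletons. For $n\geq1$, an $n$-tile is a union of
$(n-1)$-tiles, one of which has the same root.
\item An $n$-tile contains the ball of radius $R_n/4$ about its root, and is
contained in the ball of radius $2R_n$.
\item For $n\geq1$, an $n$-tile has at most $C_nR_n^{d-1}$ exits, where $C_n$
depends only on $d$ and $R_{n-1}$.
\item The shape of the $n$-tile of $x$ and the position of $x$ in it are locally
constant functions of $x$, uniformly computable in the effective case.
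\end{enumerate}
\end{lemma}
\begin{proof}
This is the usual construction by markers and Voronoi cells. Suppose that the
$(n-1)$-tiles are defined, and put $r=2R_{n-1}$. By freeness and compactness there
is $m$ such that $x|m\neq(T^vx)|m$ whenever $x\in P$ and $0<|v|\leq R_n$. In the
effective case, $m$ can be found by search.

Go through the strings $s$ of length $m$ in order. For each, select all the roots
of $(n-1)$-tiles that begin with $s$ and are at distance more than $R_n$ from those
already selected. The selected points form a clopen set, and they will be the roots
of the $n$-tiles. They are more than $R_n$ apart, and every old root is within
distance $R_n$ of one of them.

Attach each $(n-1)$-tile to the selected point nearest to its root, breaking ties
by the lexicographic order of the difference vectors. Properties 1 and 4 are clear,
and property 2 holds as soon as $R_n>4r$.

Let $(y,e)$ be an exit of the $n$-tile with root $c$. The roots of the
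$(n-1)$-tiles of $y$ and $T^ey$ are both within distance $r+1$ of $y$. The first
lies in the real Voronoi cell of $c$, and the second does not lie in its interior.
So $y$ is within distance $r+1$ of the boundary of this cell. The cell is convex
and contained in a ball of radius $2R_n$, which gives property 3.
\end{proof}

\subsection{Three versions of each tile}

For each $n$-tile $t$ and each $b\in\{0,1,*\}$, we define a permutation $\pi_{t,b}$
of $t$ that \emph{fixes $\partial t$ pointwise}. We call it the \emph{version $b$}
of $t$, and think of the site $y$ as displaying the point $\pi_{t,b}(y)$. If $c$ is
the root of $t$, the \emph{$k$-picture} of this version is the function on the
shape of $t$ that maps $u$ to the $k$-colour of $\pi_{t,b}(T^uc)$.

For $0$-tiles all three versions are the identity. Let $n\geq1$, and suppose that
the versions of the $(n-1)$-tiles are defined. For an $(n-1)$-tile $s$:
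\begin{itemize}
\item its \emph{frame} is its shape, together with the $(n-1)$-colour of the point
at each position of $\partial s$;
\item its \emph{type} is the triple of the $n$-pictures of its three versions.
\end{itemize}
The type determines the frame, since $\partial s$ is fixed by every version. All
types belong to an ordered list of length $K_n$ that is computable from $d$,
$R_{n-1}$ and $m_n$.

Let $t$ be an $n$-tile with root $c$. Each $(n-1)$-tile in $t$ is regarded both as
a \emph{slot} and as a \emph{piece}. A piece may be moved, by the translation that
matches the roots, into any slot with the same frame. Slots are ordered
lexicographically by the positions of their roots relative to $c$. We proceed in
four steps.

\begin{enumerate}
\item \emph{Sorting.} Slots that meet $\partial t$ keep their own pieces. The other
slots are called \emph{inner}. For each frame, redistribute the pieces of the inner
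slots having this frame so that their types are nondecreasing. Pieces of equal type
keep their relative order.

\item \emph{Reserving slots.} A slot is \emph{central} if its root is within
distance $R_n/8$ of $c$. Central slots are inner, and there are at least
$\kappa_nR_n^d$ of them, where $\kappa_n>0$ does not depend on $R_n$. One of them,
the \emph{root slot}, has root $c$. The first $\ell_n$ other central slots are the
\emph{message slots}, where $\ell_n$ is given in the next step. Among the remaining
central slots, take the first triple holding pieces of the same type. These pieces
are the \emph{triplets}.

\item \emph{The message.} The message of $t$ is a binary string that lists
  \begin{itemize}
  \item the exits of $t$, with coordinates relative to $c$;
  \item the types of the pieces in the slots meeting $\partial t$, in order;
  \item for each type, the number of pieces of that type in inner slots;
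  \item the positions of the three slots of the triplets.
  \end{itemize}
By Lemma~\ref{lem:tiles}, it can be written with a fixed length
$\ell_n\leq C_n'R_n^{d-1}\log R_n$, where $C_n'$ does not depend on $R_n$. We take
$R_n$ so large that $\kappa_nR_n^d\geq\ell_n+2K_n+2$. Then the message slots exist,
and so do the triplets, by the pigeonhole principle.

\item \emph{Assigning versions.} Each piece $s$ receives a version $b(s)$. The
piece in the root slot receives $*$. The pieces in the message slots receive the
bits of the message. The first triplet receives $1$, and all other pieces receive
$0$.
\end{enumerate}

In version $0$ of $t$, the pieces stay where sorting put them. In version $1$ the
first triplet is exchanged with the second, and in version $*$ with the third. On a
slot holding the piece $s$, the permutation $\pi_{t,b}$ is the translation from the
slot to $s$, followed by $\pi_{s,b(s)}$.

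A point of $\partial t$ lies on the boundary of a piece that is not moved, so it is
fixed, as required. Note that \emph{$b(s)$ does not depend on the version of $t$}.
Every tile $s$, of any level, thus has a well-defined version $b(s)$, and it is a
locally constant function of the root of $s$.

\subsection{The new action}

Let $\Pi_n$ be the permutation of $P$ that equals $\pi_{t,b(t)}$ on each $n$-tile
$t$. It is a homeomorphism that preserves orbits. By construction
\[
\Pi_{n+1}=\Pi_n\circ\Psi_n ,
\]
where $\Psi_n$ maps each $n$-tile by translation onto an $n$-tile with the same
frame, inside the same $(n+1)$-tile. Define the actions
\[
T_n^v=\Pi_n\circ T^v\circ\Pi_n^{-1}.
\]
After stage $n$, an $n$-tile is only ever translated as a whole. So if $c$ is its
root and $u$ belongs to its shape, then
\begin{equation}\label{eq:rigid}
T_m^u(\Pi_nc)=\Pi_n(T^uc)\qquad\text{for all }m\geq n.
\end{equation}

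\begin{lemma}\label{lem:limit}
For all $x$ and $v$, the sequence $(T_n^vx)_n$ is eventually constant. Its limit
$\tT^vx$ defines a free action with the same orbits as $T$. In the effective case,
$\tT$ is computable.
\end{lemma}
\begin{proof}
Fix $x\in P$ and $e\in E$. Let $s$ be the $n$-tile of $x$, and let
$y=\Pi_n^{-1}x\in s$. If $T^ey\in s$, then $T_m^ex=T_n^ex$ for all $m\geq n$, by
\eqref{eq:rigid}.

Suppose instead that $T^ey\notin s$. Then $y\in\partial s$, so $y=x$. The point
$T^ex$ lies on the boundary of its own $n$-tile, so $T_n^ex=T^ex$. Let
$x_1=\Psi_n^{-1}x=\Pi_{n+1}^{-1}x$. It occupies the same boundary position as $x$,
in a tile with the same frame. Hence $x_1$ has the $n$-colour of $x$, and $T^ex_1$
lies on the boundary of another $n$-tile. The point
\[
T_{n+1}^ex=\Pi_n\Psi_n(T^ex_1)=\Psi_n(T^ex_1)
\]
therefore has the $n$-colour of $T^ex_1$. If $n\geq1$, the choice of $m_n$ shows
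that $T^ex_1$ and $T^ex$ have the same $(n-1)$-colour. So $T_{n+1}^ex$ and $T_n^ex$
have the same $(n-1)$-colour.

Thus the sequence $(T_n^ex)_n$ equals $T^ex$ as long as the second case holds, and
is constant from the moment the first case holds. Moreover, its terms of index at
least $n$ all have the same $(n-1)$-colour. The convergence is therefore uniform,
so $\tT^e$ is continuous, and computable in the effective case.

Writing $v$ as a sum of elements of $E$, we see that $(T_n^vx)_n$ is eventually
constant. Each $T_n$ is a free action with the same orbits as $T$. So $\tT$ is a
free action, and each of its orbits is contained in an orbit of $T$.

It remains to check that $T^ex$ is in the $\tT$-orbit of $x$. If the two points
share a tile at some level, this follows from \eqref{eq:rigid}. If they do not, the
second case above holds for every $n$, and $\tT^ex=T^ex$.
\end{proof}

The \emph{letter} of a point $x$ is the version $b(\{x\})$ of its $0$-tile. Define
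$h:P\to\{0,1,*\}^{\ZZ^d}$ by letting $h(x)(v)$ be the letter of $\tT^vx$. This map
is continuous and intertwines $\tT$ with the shift.

\begin{lemma}\label{lem:decode}
The map $h$ is injective.
\end{lemma}
\begin{proof}
Fix $x$. For an $n$-tile $t$ in its orbit, call $\{v:\tT^vx\in t\}$ an
\emph{$n$-block}. By \eqref{eq:rigid}, this block is a translate of the shape of
$t$, filled according to $\pi_{t,b(t)}$. Its \emph{origin} is the position
corresponding to the root. The $n$-blocks partition $\ZZ^d$. Each of them is cut
into $(n-1)$-blocks exactly as $t$ is cut into slots, and these $(n-1)$-blocks
correspond to the pieces placed in the slots.

We show by induction that $h(x)$ determines the $n$-blocks, with their origins,
their versions and their $n$-pictures. For $n=0$ the versions are the letters, and
the pictures are trivial.

Assume the claim for $n-1$. The origins of the $n$-blocks are the origins of the
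$(n-1)$-blocks of version $*$. Around such an origin we can locate the central
slots, and then read the message from the versions found in the message slots. The
list of exits gives the $n$-block, and so tells us which slots are inner.

The frame of each slot is that of the piece in it, and this can be read from the
$(n-1)$-picture of the piece. The message gives the types in the slots that are not
inner. For the inner slots of a given frame it gives the number of pieces of each
type. Since these were sorted, we obtain the type in each slot. Exchanging triplets
does not affect this, as they have equal types.

We now know the type and the version of the piece in every slot, and hence the
$n$-picture of the block. Finally, the version of the block is given by which of
the three triplet slots holds version $1$. This completes the induction.

In particular $h(x)$ determines the $n$-colour of $x$ for every $n$, so it
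determines $x$.
\end{proof}

\section{$\pizu$ classes with free actions and subshifts}\label{S:homeo}

\subsection{Effective and sofic subshifts}

\begin{theorem}\label{thm:oe}
Every free action of $\ZZ^d$ on a closed set $P\subseteq\cantor$ is orbit
equivalent to a strongly aperiodic subshift $X\subseteq\{0,1,*\}^{\ZZ^d}$. If $P$
is a $\pizu$ class and the action is computable, then $X$ is effective and the
orbit equivalence is a recursive homeomorphism.
\end{theorem}
\begin{proof}
Let $X=h(P)$. By Lemma~\ref{lem:decode} and compactness, $h$ is a conjugacy from
$\tT$ to the shift on $X$. By Lemma~\ref{lem:limit}, $\tT$ is free and has the same
orbits as $T$. In the effective case $h$ is computable, so its image is a $\pizu$
class and its inverse is computable.
\end{proof}

\begin{corollary}\label{cor:homeo}
A $\pizu$ class is recursively homeomorphic to a strongly aperiodic effective
$d$-dimensional subshift if and only if it carries a free computable action of
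$\ZZ^d$.

In particular, a $\pizu$ class with no computable member is recursively
homeomorphic to a one-dimensional effective subshift if and only if it has a
recursive self-homeomorphism without periodic points.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:oe}. For the other, transport the shift by the
homeomorphism. The second statement follows because periodic points of a subshift
are computable.
\end{proof}

\begin{corollary}\label{cor:sofic}
A $\pizu$ class that has a recursive self-homeomorphism without periodic points is
recursively homeomorphic to a two-dimensional sofic shift without periodic points.
This applies to every strongly aperiodic effective subshift, of any dimension, and
to $P\times\cantor$ for every nonempty $\pizu$ class $P$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:oe} with $d=1$. By Aubrun/Sablik \cite{AS} and
Durand/Romashchenko/Shen \cite{DRS}, repeating the points of a one-dimensional
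effective subshift vertically gives a two-dimensional sofic shift. For the two
examples, use $\sigma^{e_1}$ and the odometer on the second factor respectively.
\end{proof}

\subsection{SFTs}

The sofic shift of Corollary~\ref{cor:sofic} cannot be replaced by an SFT, even of
higher dimension. The reason is that in an SFT without periodic points, an
interface between two phases must vary along its length. We build a class that
forces an interface but has no room for this variation.

We need one fact from Jockusch/Soare \cite{JS}; see also Binns/Simpson \cite{BS}.
\emph{There is a uniformly $\pizu$ sequence of nonempty classes $Q_1,Q_2,\dots$
such that members of different classes are always Turing incomparable.} In
particular no $Q_n$ has a computable member.

\begin{theorem}\label{thm:sft}
There is a two-dimensional sofic shift without periodic points that is not
recursively homeomorphic to any SFT without periodic points, in any dimension.
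\end{theorem}
\begin{proof}
Let $w_n,w^+,w^-\in\{a,b\}^{\ZZ}$ have the letter $b$ exactly on $[0,2^n)$,
$[0,\infty)$ and $(-\infty,0)$ respectively. Let $\ZZ_2$ denote the $2$-adic
integers. In $\{a,b\}^{\ZZ}\times\ZZ_2\times\cantor$, consider the sets
\begin{align*}
A&=\{a^{\ZZ}\}\times\ZZ_2\times\{0^{\NN}\},\qquad
B=\{b^{\ZZ}\}\times\ZZ_2\times\{0^{\NN}\},\\
I&=\{(\sigma^jw^{\pm},\,j,\,0^{\NN}):j\in\ZZ\},\\
D_n&=\{(\sigma^jw_n,\,j,\,0^{n+|j|}1r):j\in\ZZ,\ r\in Q_n\}\qquad(n\geq1).
\end{align*}
Put $F=A\cup B\cup I$ and $P=F\cup\bigcup_nD_n$. Since $2^n\to0$ in $\ZZ_2$, any
convergent sequence of points of the $D_n$ with $n+|j|\to\infty$ has its limit in
$F$. So $P$ is closed, and it is a $\pizu$ class. The closure of $D_n$ is
$D_n\cup A$, and every neighbourhood of $F$ contains $D_n$ for all large $n$.

Shifting the first coordinate, adding $1$ to the second and adjusting the number of
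leading zeros in the third defines a recursive homeomorphism of $P$. It has no
periodic points. By Corollary~\ref{cor:sofic}, $P$ is recursively homeomorphic to a
two-dimensional sofic shift without periodic points.

Suppose that $P$ is also recursively homeomorphic to a $d$-dimensional SFT without
periodic points. Transport the shift to a computable action $S$ on $P$. Then
$d\geq2$, and every stabilizer has rank at most $d-2$.

\emph{Invariant sets.} The maps $S^v$ preserve Turing degrees. The set $F$ is the
closure of the set of computable points, so it is invariant. The set $D_n$ consists
of the points outside $F$ with degree in $\Sp(Q_n)$, so it is invariant too. Hence
so are $A=\overline{D_1}\setminus D_1$, the set $I$ of isolated points of $F$, and
$B$.

\emph{There are few interface points.} Let $W$ be the clopen set of points whose
first coordinate has $b$ at the origin. It contains $B$ and is disjoint from $A$.
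Let
\[
K=\{x\in W: S^ex\notin W\text{ for some }e\in E\},\qquad
k_L(x)=\#\{v\in\Lambda_L:S^vx\in K\}.
\]
The clopen set $K$ is disjoint from $A\cup B$. So $K\cap F$ is a compact subset of
the discrete set $I$, and has a finite cardinality $N$. For $x\in F$, the vectors
$v$ with $S^vx\in K$ form at most $N$ cosets of the stabilizer of $x$. Therefore
\begin{equation}\label{eq:few}
k_L(x)\leq N(2L+1)^{d-2}.
\end{equation}
Fix $L$. The function $k_L$ is locally constant, so \eqref{eq:few} also holds on
$D_n$ for all large $n$.

\emph{There are many interface points.} For large $n$, the set $D_n$ has a point
$x$ so close to $B$ that $S^vx\in W$ for all $v\in\Lambda_L$. The orbit closure of
$x$ contains an infinite minimal set, which lies either in $D_n$ or in $A$. By
Lemma~\ref{lem:cone}, the spectrum of this minimal set contains a cone. The
spectrum of $D_n$ contains no cone, as no member of $Q_n$ computes a member of
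$Q_{n+1}$. So the minimal set lies in $A$. The orbit of $x$ thus contains a point
$x_1$ with $S^vx_1\notin W$ for all $v\in\Lambda_L$.

Walk from $x$ to $x_1$ by steps in $E$. At each step, the proportion of
$v\in\Lambda_L$ that send the current point into $W$ changes by at most
$1/(2L+1)$. So it lies between $1/3$ and $2/3$ at some point $x_2\in D_n$. The
isoperimetric inequality in the cube then gives $k_L(x_2)\geq c_dL^{d-1}$, where
$c_d>0$ depends only on $d$. For large $L$ this contradicts \eqref{eq:few}.
\end{proof}

We leave two questions open. The first is whether $P^\sharp$ can be replaced in
Theorem~\ref{thm:spectra} by the set of jumps of the members of $P$, as it can
under the hypotheses of Corollary~\ref{cor:low}. The second is to characterize the
$\pizu$ classes that are recursively homeomorphic to SFTs. The proof of
Theorem~\ref{thm:sft} shows that its class carries no free computable action of
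$\ZZ^2$, and we do not know whether having such an action is sufficient.

\end{document}
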